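\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\diamond}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
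\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{\bf Selection-Mutation Differential Equations with Small Mutation Steps:\\ Local and Global Stability of Evolutionarily Stable Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study measure-valued selection-mutation equations on a continuum of strategies, with general density and frequency dependence and with mutation steps of small but fixed size. Near a nondegenerate evolutionarily stable coalition of finitely many strategies, we show that one finite matrix decides stability. If its eigenvalues have negative real parts, there is exactly one equilibrium near the coalition, and it is asymptotically stable. If an eigenvalue has positive real part and none is zero, no nearby equilibrium is stable. We also show that, if the model without mutation has a Lyapunov function of Volterra type and mutation is irreducible, this equilibrium attracts every nonzero population exponentially in total variation. The result covers the model of Ackleh, Cleveland and Thieme, competition for several resources, Lotka--Volterra equations with a positive semidefinite kernel and generic growth rate, and an epidemic model with a continuum of strains.
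\end{abstract}

\section{Introduction}

A central question of evolutionary game theory is whether a population that undergoes selection and mutation ends up at the strategies singled out by static fitness arguments. Ackleh, Cleveland and Thieme \cite{ACT} studied it for populations described by measures $\mu(t)$ on a compact strategy space $Q$. We consider the following extension of their model:
\begin{equation}\label{M}
\left\{\begin{aligned}
\mu'(t)(A)&=\int_Q B(I(t),q)\,\gamma_\ep(q)(A)\,\mu(t)(dq)-\int_A D(I(t),q)\,\mu(t)(dq),\\
z'(t)&=\Phi(I(t)),\qquad I(t)=\Big(z(t),\int_Q e(q)\,\mu(t)(dq)\Big).
\end{aligned}\right.
\end{equation}
Here $A$ is a Borel subset of $Q\subset\R^d$, and $B$ and $D$ are birth and mortality rates. The mutation kernel $\gamma_\ep(q)$ is the distribution of the offspring of a parent with strategy $q$, and mutation steps have length at most $\ep$. The \emph{environment} $I$ consists of external variables $z\in\R^n$, such as nutrients or susceptible hosts, and of the population's impact $\int e\,d\mu$, which may be infinite dimensional. The model of \cite{ACT} is the case $n=0$, $e\equiv1$.

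In \cite{ACT}, the fittest strategy is shown to be selected if there is no mutation, or if the fittest strategies are topologically separated from the others. For finite $Q$, global convergence under small mutation is derived from a perturbation theorem of Smith and Waltman \cite{SW}. Mutation on a connected strategy space is left open. The perturbation theorem cannot be used there: strategies close to an optimal one decay arbitrarily slowly, so the unperturbed equilibrium is not exponentially stable.

The purpose of this paper is to prove a replacement for that theorem on a continuum. We start from an uninvadable equilibrium $\mu^\di=\sum_{i=1}^k\alpha_i\delta_{q_i}$ of the model without mutation, and fix a small $\ep>0$. The results are the following.
\begin{itemize}
\item[1)] Apart from critical cases, (\ref{M}) has a stable equilibrium near $\mu^\di$ if and only if an explicit $kd\times kd$ matrix $\sC$ is stable (Theorem \ref{local}). This matrix involves the covariance of mutations, so the answer cannot in general be read off from the model without mutation.
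\item[2)] If the model without mutation has a Lyapunov function of Volterra type, then the equilibrium attracts all solutions that have access to $q_1,\dots,q_k$, at an explicit exponential rate (Theorem \ref{global}).
\item[3)] In the model of \cite{ACT}, a unique nondegenerate interior fittest strategy is selected in spite of mutation, and solutions converge (Corollary \ref{dens}). The same holds for an epidemic model of the kind proposed at the end of \cite{ACT} (Corollary \ref{epi}).
\end{itemize}

To see why coalitions with $k>1$ matter, consider the Lotka--Volterra growth rate
\begin{equation}\label{LV}
B-D=G_0(q)-\int_Q b(q,q')\,\mu(dq')
\end{equation}
with a positive definite kernel $b$. Without mutation, solutions converge to an evolutionarily stable distribution \cite{JR}, which may have many atoms. With mutation, global stability was essentially known only when $b(q,q')$ is independent of $q$ or nearly so \cite{Cov}, and Pouchol and Tr\'elat \cite{PT} ask about more general kernels. Corollary \ref{comp} gives global convergence under small mutation steps for every smooth, positive and positive semidefinite $b$, and for an open dense set of $G_0$ that are negative on $\partial Q$.

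Several other lines of work are close to ours. The Hamilton--Jacobi method \cite{DJMP,BMP} describes the limit $\ep\to0$ on bounded intervals of rescaled time, but not the limit $t\to\infty$ for fixed $\ep$. Calsina and Cuadrado \cite{CC} prove local stability when mutations are rare rather than short. Lam \cite{Lam} studies the concentration of steady states for (\ref{LV}) with diffusion. For kernels $b$ of rank one, Coville and Girardin \cite{CG} give stability conditions and counterexamples. In the same setting, with small diffusion, Lou and Xin \cite{LX} prove linear stability if the sensitivity to competition is constant near the optima, and construct Hopf bifurcations when there are three optima. Stability in games without mutation is studied in \cite{OR,CHR}.

The matrix $\sC$ is not new. For $k=d=1$ its sign is Eshel's criterion \cite{Esh}. Matrices of this form arise in adaptive dynamics and in formal Gaussian or moment closures \cite{Lei,SD,DND}, and the Gaussian mutation-selection balance goes back to Kimura \cite{Kim} and Lande \cite{Lan}. Our contribution is to prove that $\sC$ governs the full equation for all time, with no assumption on the shape of the population. The global argument adapts the classical Volterra function, used for measures in \cite{JR}, by replacing the masses of the atoms with Gaussian averages.

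The paper is arranged as follows. Section \ref{sec:ass} contains the assumptions and some elementary estimates. Section \ref{sec:conc} analyzes solutions that stay concentrated near the coalition. The local and global theorems are proved in Sections \ref{sec:loc} and \ref{sec:glob} and applied in Section \ref{sec:app}. Section \ref{sec:end} contains concluding remarks.

\section{Assumptions and background material}\label{sec:ass}

Let $Q\subset\R^d$ be compact, let $\cM$ be the space of finite signed Borel measures on $Q$ with the total variation norm $\|\cdot\|$, and let $\cM_+$ be its positive cone. A \emph{state} is a pair $x=(z,\mu)\in\R^n\times\cM_+$, where $n=0$ is allowed. Stability of equilibria refers to the norm $|z|+\|\mu\|$. A matrix is \emph{stable} if all its eigenvalues have negative real parts. The symbol $\nabla$ denotes differentiation in the strategy unless indicated otherwise.

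\subsection{Birth and mortality rates}

Let $Y$ be a Banach space and $\mathcal O\subset\R^n\times Y$ an open set of environments.
\begin{itemize}
\item[{\bf(A1)}] The maps $e:\R^d\to Y$, $\Phi:\mathcal O\to\R^n$ and $B,D:\mathcal O\times\R^d\to\R$ are of class $C^3$, and $B>0$ on $\mathcal O\times Q$.
\end{itemize}
Then (\ref{M}) is a locally Lipschitz ordinary differential equation in $\R^n\times\cM$. It preserves positivity, and the support of $\mu(t)$ never shrinks. Put $G=B-D$ and $\gamma_\ep f(q)=\int f\,d\gamma_\ep(q)$. For bounded measurable $f$,
\begin{equation}\label{weak}
\frac d{dt}\int f\,d\mu=\int\big[G(I,\cdot)f+B(I,\cdot)(\gamma_\ep f-f)\big]\,d\mu .
\end{equation}

\subsection{Evolutionarily stable coalitions}

We fix a state $x^\di=(z^\di,\mu^\di)$ with environment $I^\di\in\mathcal O$, and write $G^\di=G(I^\di,\cdot)$, $B^\di=B(I^\di,\cdot)$.
\begin{itemize}
\item[{\bf(A2)}] $\Phi(I^\di)=0$ and $\mu^\di=\sum_{i=1}^k\alpha_i\delta_{q_i}$, with $\alpha_i>0$ and distinct interior points $q_i$ of $Q$. The function $G^\di$ vanishes at the $q_i$ and is negative on the rest of $Q$, and the Hessians $H_i=\nabla^2G^\di(q_i)$ are negative definite.
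\end{itemize}
Without mutation, a population $\sum a_i\delta_{\xi_i}$ follows the \emph{resident system}
\begin{equation}\label{res}
z'=\Phi(I),\qquad a_i'=a_iG(I,\xi_i),\qquad I=\Big(z,\sum_j a_je(\xi_j)\Big).
\end{equation}
\begin{itemize}
\item[{\bf(A3)}] For $\xi=\mathbf q:=(q_1,\dots,q_k)$, the Jacobian of (\ref{res}) at $(z^\di,\alpha)$ is stable.
\end{itemize}
Define
\[
u(I)=\big(\Phi(I),G(I,q_1),\dots,G(I,q_k)\big),\qquad \Gamma=Du(I^\di),\qquad \sT(z,a)=\Big(z,\sum a_ie(q_i)\Big),
\]
and $\Theta=\diag(1,\dots,1,\alpha_1,\dots,\alpha_k)$. The Jacobian in (A3) is $\Theta\Gamma\sT$. Hence $\sM=\Gamma\sT\Theta$ is stable, $\Gamma\sT$ is invertible and $\sT$ is injective.

For $\xi$ near $\mathbf q$, the implicit function theorem gives an equilibrium of (\ref{res}) near $(z^\di,\alpha)$, with environment $I(\xi)$. Let $\sP=DI(\mathbf q)$. Since $\nabla G^\di(q_i)=0$, we have $\Gamma\sP=0$, and therefore
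\begin{equation}\label{P}
\sP\eta=\Pi\Big(0,\sum\alpha_iDe(q_i)\eta_i\Big),\qquad \Pi=\mathrm{Id}-\sT(\Gamma\sT)^{-1}\Gamma .
\end{equation}
The \emph{selection gradient} is $g_i(\xi)=\nabla G(I(\xi),\xi_i)$. Its Jacobian at $\mathbf q$ is $\sH+\sF$, where
\[
\sH=\diag(H_1,\dots,H_k),\qquad (\sF\eta)_i=\partial_I\nabla G(I^\di,q_i)\,\sP\eta .
\]

\subsection{Mutation kernels and the canonical matrix}

\begin{itemize}
\item[{\bf(A4)}] For small $\ep>0$, $\gamma_\ep$ is a Borel probability kernel on $Q$, and $\gamma_\ep(q)$ is carried by $\{q':|q'-q|\le\ep\}$. There is $r>0$ such that, for $|q-q_i|<r$, $\gamma_\ep(q)$ is the image under $v\mapsto q+\ep v$ of a probability measure $J_q$ on the closed unit ball. The measure $J_q$ has mean zero and does not depend on $\ep$, $\|J_q-J_{q_i}\|\le C|q-q_i|$, and $J_{q_i}$ is not singular with respect to Lebesgue measure.
\end{itemize}
These kernels tend to $q\mapsto\delta_q$ in the topology used in \cite{ACT}, though not in total variation. They need not be symmetric, and away from the $q_i$ they may be biased. We call $\gamma_\ep$ \emph{irreducible} if, for each $q\in Q$, every nonempty open subset of $Q$ has positive measure under some iterate $\gamma_\ep^j(q)$. In that case $\mu(0)\neq0$ implies $\supp\mu(t)=Q$ for $t>0$, because $\mu(t)$ dominates a positive multiple of each $\mu(0)\gamma_\ep^j$.

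For example, let $Q$ be a convex body. Suppose that an offspring mutates with a fixed probability in $(0,1]$, and is then uniformly distributed over the points of $Q$ within distance $\ep$ of its parent. This kernel is irreducible and satisfies (A4) for any interior points $q_i$.

The covariance matrix $V_i$ of $J_{q_i}$ is positive definite. Let $\Sigma_i$ be the unique symmetric positive definite solution of
\begin{equation}\label{Sigma}
\Sigma_i(-H_i)\Sigma_i=B^\di(q_i)V_i .
\end{equation}
Write $N(m,\Sigma)$ for the normal distribution, and put
\[
p_i^\di=\alpha_iN(0,\Sigma_i),\qquad \lambda_i=\tfrac12\tr(-H_i\Sigma_i).
\]
The \emph{canonical matrix} is
\begin{equation}\label{C}
\sC=\diag(\Sigma_1,\dots,\Sigma_k)\,(\sH+\sF).
\end{equation}
Let $\sigma>0$ be the least eigenvalue of the matrices $-\Sigma_iH_i$. If $\sC$ is stable, put
\[
\kappa_0=\min\{2\sigma,\ -\max\operatorname{Re}\operatorname{spec}\sC\}>0 .
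\]

\subsection{Elementary estimates}

From now on (A1)--(A4) hold and $\ep$ is small. Constants $c,C>0$ do not depend on $\ep$, on time or on the solution. All environments lie in a small ball around $I^\di$ or, in Section \ref{sec:glob}, in a fixed compact convex subset of $\mathcal O$. So the derivatives in (A1) are bounded and $B\ge c$.

Shrink $r$ so that the balls of radius $3r$ around the $q_i$ are disjoint and contained in $Q$, and so that the covariances of the $J_q$ are uniformly positive definite. Fix smooth functions $\zeta_i\ge0$ with $\sum\zeta_i=1$ and $\zeta_i(q)=1$ for $|q-q_i|\le2r$. Put
\[
h=\sqrt\ep,\qquad \rho(q)=\min_i|q-q_i|,\qquad \omega=1+\rho^2/\ep,\qquad \omega_i=1+|q-q_i|^2/\ep,
\]
\[
\|\nu\|_\theta=\int\omega^\theta d|\nu|,\qquad \Delta=|I-I^\di|,\qquad \cD(x)=\Delta^2+\int\rho^2d\mu .
\]
The \emph{blow-ups} of $\nu\in\cM$ are the images $\nu^i$ of $\zeta_i\nu$ under $q\mapsto y=(q-q_i)/h$. We set
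\[
a_i(\nu)=\nu^i(\R^d),\qquad m_i(\nu)=\alpha_i^{-1}\int y\,d\nu^i .
\]
Since $|q-q_i|\le C\rho(q)$ on $Q\cap\supp\zeta_i$, we have $\int(1+|y|^2)\,d|\nu^i|\le C\|\nu\|_1$. Weak convergence of blow-ups means convergence against $C_c(\R^d)$. Under a bound on $\|\nu\|_1$, it extends to continuous test functions that are $o(|y|^2)$.

By (A1) and (A2), on $Q$,
\begin{equation}\label{G}
-C\rho^2\le G^\di\le-c\rho^2,\qquad G(I,q)=G(I,q_i)+G^\di(q)+O(\Delta|q-q_i|).
\end{equation}
By (A4),
\begin{equation}\label{mut}
|\gamma_\ep f-f|\le\ep\operatorname{Lip}f,\qquad |\gamma_\ep(\zeta_i\omega)-\zeta_i\omega|\le C\ep\omega,\qquad |\gamma_\ep\omega_i-\omega_i|\le C\ep\omega_i .
\end{equation}
Indeed, within distance $r$ of $q_i$ the steps have mean zero, so $0\le\gamma_\ep\omega_i-\omega_i\le\ep$. Away from its centers, each of the weights $\omega,\omega_i$ is at least $r^2/\ep$, and all Lipschitz constants are $O(1/\ep)$.

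\begin{lemma}\label{chi}
For each $L>0$ there are $\Lambda>0$ and $r_1\in(0,r/2)$ such that, whenever $|\xi-q_i|<r/2$, the function
$\chi_\xi(q)=\big(\exp(-\Lambda|q-\xi|^2/\ep)-\exp(-\Lambda r_1^2/\ep)\big)_+$
satisfies
\[
B(I,\cdot)(\gamma_\ep\chi_\xi-\chi_\xi)\ge(L|q-\xi|^2-C\ep)\chi_\xi\quad\text{on }Q .
\]
\end{lemma}

\begin{proof}
Let $\psi=\exp(-\Lambda|q-\xi|^2/\ep)$ and $2\Lambda r_1\le1$. Where $\chi_\xi=0$ there is nothing to prove. For $|q-\xi|<r_1$, the inequality $\exp s\ge1+s+s^2/3$, $|s|\le1$, gives
\[
\gamma_\ep\psi/\psi\ge\exp(-\Lambda\ep)\int\exp\big(-2\Lambda(q-\xi)\cdot v\big)J_q(dv)\ge1+c\Lambda^2|q-\xi|^2-C\Lambda\ep .
\]
So, if $\Lambda$ is large,
$B(\gamma_\ep\chi_\xi-\chi_\xi)\ge B(\gamma_\ep\psi-\psi)\ge(L|q-\xi|^2-C_1\ep)\psi$.
If the last bracket is nonnegative, use $\psi\ge\chi_\xi$. Otherwise $|q-\xi|^2=O(\ep)$ and $\psi\le2\chi_\xi$. In both cases the claim holds with $C=2C_1$.
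\end{proof}

For a second state we write $\tilde x,\tilde I,\tilde\Delta$, and we put $u=u(I)$, $\tilde u=u(\tilde I)$, $\nu=\mu-\tilde\mu$.

\begin{lemma}\label{static}
Any two states satisfy
\begin{equation}\label{s1}
|z-\tilde z|+|a(\nu)|\le C\Big(|I-\tilde I|+\int\rho\,d|\nu|\Big).
\end{equation}
There is $\Delta_0>0$ such that, if $\Delta,\tilde\Delta\le\Delta_0$, then
\begin{align}
I-\tilde I&=h\,\sP m(\nu)+O\big(\ep\|\nu\|_1+|u-\tilde u|+(\Delta+\tilde\Delta)|I-\tilde I|\big),\label{s2}\\
|I-\tilde I|&\le C\big(h\|\nu\|_1+|u-\tilde u|\big).\label{s3}
\end{align}
\end{lemma}

\begin{proof}
We have $I-\tilde I=\sT(z-\tilde z,a(\nu))+O(\int\rho\,d|\nu|)$, and $\sT$ is injective. This gives (\ref{s1}). Expanding $e$ to first order,
\[
I-\tilde I=\sT(z-\tilde z,a(\nu))+h\Big(0,\sum\alpha_iDe(q_i)m_i(\nu)\Big)+O(\ep\|\nu\|_1).
\]
Since $\Pi\sT=0$, (\ref{P}) gives $\Pi(I-\tilde I)=h\sP m(\nu)+O(\ep\|\nu\|_1)$. Moreover, $\Gamma(I-\tilde I)=u-\tilde u+O((\Delta+\tilde\Delta)|I-\tilde I|)$. Now (\ref{s2}) follows from $\mathrm{Id}=\Pi+\sT(\Gamma\sT)^{-1}\Gamma$, and (\ref{s3}) follows by absorbing the last error term.
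\end{proof}

Taking $\tilde x=x^\di$ in (\ref{s1}) and using $\int\rho\,d\mu\le(\cD\sum a_i(\mu))^{1/2}$, we get
\begin{equation}\label{mass}
|a(\mu)-\alpha|\le C\cD^{1/2}\qquad\text{if }\cD\le1 .
\end{equation}
In particular, the sets $\{\cD<\cD_0\}$ form a base of weak$^*$ neighborhoods of $x^\di$.

\section{Asymptotic results for concentrated solutions}\label{sec:conc}

\begin{definition}
A state is \emph{$R$-concentrated} if $\|\mu\|_1\le R$, $\Delta\le Rh$ and $|u|\le R\ep$.
\end{definition}

In this section, constants and the smallness of $\ep$ may depend on $R$. The environment moves on the time scale $1$, and the shape of the population on the time scale $1/\ep$. We treat these in turn.

\subsection{Relaxation of the environment}

\begin{lemma}\label{relax}
Suppose that a solution satisfies $\|\mu(t)\|_1\le R$ on $[t_0,t_1]$ and $\Delta(t_0)\le Rh$. Then, on $[t_0,t_1]$,
\[
\Delta(t)\le Ch,\qquad |u(t)|\le C\big(\exp(-c(t-t_0))\,|u(t_0)|+\ep\big).
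\]
\end{lemma}

\begin{proof}
By (\ref{s1}), $\int\zeta_ie\,d\mu=\alpha_ie(q_i)+O(h+\Delta)$. Apply (\ref{weak}) with $f=e$, and use (\ref{G}) on the support of each $\zeta_i$. Together with (\ref{mut}) this gives
\begin{equation}\label{Iprime}
I'=\sT\Theta u+O\big((h+\Delta)|u|+h\Delta+\ep\big).
\end{equation}
As long as $\Delta\le\Delta_0$, (\ref{s3}) with $\tilde x=x^\di$ gives $\Delta\le C(h+|u|)$. Hence
\[
u'=Du(I)I'=\sM u+O(|u|^2+h|u|+\ep).
\]
Since $\sM$ is stable and $|u(t_0)|\le Ch$, the bound on $u$ follows. It implies $\Delta\le Ch<\Delta_0$, so the argument applies on the whole interval.
\end{proof}

For $R$-concentrated solutions, (\ref{G}) and (\ref{Iprime}) give
\begin{equation}\label{Gc}
|G(I,\cdot)-G^\di|\le C\ep\omega^{1/2},\qquad |G(I,\cdot)|\le C\ep\omega,\qquad |I'|\le C\ep .
\end{equation}
In particular $G(I,\cdot)\le C\ep-c\ep\omega$, so that
\begin{equation}\label{moment}
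\frac d{dt}\|\mu\|_1\le C\ep-c\ep\|\mu\|_2 .
\end{equation}

We measure the distance between two $R$-concentrated solutions by
\[
N=\|\nu\|_1+|u-\tilde u|/\ep .
\]
Then $N\le C$, and Lemma \ref{static} yields
\begin{equation}\label{diff}
\begin{gathered}
|I-\tilde I|+|z-\tilde z|+|a(\nu)|\le ChN,\qquad I-\tilde I=h\sP m(\nu)+O(\ep N),\\
|G(I,\cdot)-G(\tilde I,\cdot)|\le C\ep N\omega^{1/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{fast}
Two solutions that are $R$-concentrated on $[t_0,t]$ satisfy
\[
|u(t)-\tilde u(t)|/\ep\le C\exp(-c(t-t_0))N(t_0)+C\max_{[t_0,t]}\|\nu\|_1 .
\]
\end{lemma}

\begin{proof}
Subtract the two equations (\ref{weak}) with $f=e$. The integral against $\nu$ is $O(\ep\|\nu\|_1)$ by (\ref{Gc}) and (\ref{mut}). In the integral against $\tilde\mu$, use
\[
G(I,q)-G(\tilde I,q)=G(I,q_i)-G(\tilde I,q_i)+O(|I-\tilde I|\,|q-q_i|).
\]
We obtain $I'-\tilde I'=\sT\Theta(u-\tilde u)+O(h|u-\tilde u|+\ep\|\nu\|_1+h|I-\tilde I|)$. By (\ref{s3}) and $|\tilde I'|\le C\ep$,
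\[
(u-\tilde u)'=\sM(u-\tilde u)+O(h|u-\tilde u|+\ep\|\nu\|_1).
\]
The claim follows because $\sM$ is stable.
\end{proof}

\subsection{Smoothing by mutation}

Let $\cA$ be the operator on $\cM$ obtained by freezing $I=I^\di$ in (\ref{M}), and let $\cT_t=\exp(t\cA)$. Since $G^\di\le0$, the operators $\cT_t$ are positive contractions in total variation.

\begin{lemma}\label{smooth}
The following hold for $0<t\le1/\ep$ and $0\le\theta\le1$.
\begin{itemize}
\item[(a)] $\|\cT_t\nu\|_1\le C(\ep t)^{\theta-1}\|\nu\|_\theta$.
\item[(b)] $\|\cT_t\cA\nu\|_1\le Ct^{-1/2}\|\nu\|_1$.
\item[(c)] Let $\ep\to0$ along a sequence. If $\|\nu_\ep\|_1$ is bounded and the blow-ups of $\nu_\ep$ converge weakly to zero, then $\|\cT_{\tau/\ep}\nu_\ep\|_1\to0$ for each $\tau\in(0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\pi_t=\cT_t\delta_q$ and $W=\|\pi_t\|_1$. By (\ref{G}), (\ref{mut}) and $\pi_t(Q)\le1$,
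\[
W'\le C\ep W-c\ep\|\pi_t\|_2\le C\ep W-c\ep W^2 .
\]
Hence $W\le C\min\{\omega(q),1/(\ep t)\}\le C(\ep t)^{\theta-1}\omega(q)^\theta$. Integrate against $|\nu|$.

(b) Let $\beta=\max_Q(B^\di-G^\di)$ and $\mathcal P=\mathrm{Id}+\cA/\beta$. Then $\mathcal P$ is positive and $\|\mathcal P\nu\|_1\le(1+C\ep)\|\nu\|_1$. If $X$ is a Poisson variable with mean $\beta t$, then $\cT_t=\mathbb E\,\mathcal P^X$. Differentiating in $t$ gives $\cT_t\cA=t^{-1}\mathbb E[(X-\beta t)\mathcal P^X]$. By the Cauchy--Schwarz inequality, its norm is at most
\[
t^{-1}(\beta t)^{1/2}\big(\mathbb E(1+C\ep)^{2X}\big)^{1/2}\le Ct^{-1/2}.
\]

(c) Fix $i$. Let $S_t=\exp(t\mathcal L)$ be the semigroup on measures on $\R^d$ of the random walk that jumps at rate $B^\di(q_i)$ by $\ep v$, where $v$ has law $J_{q_i}$. We first show that
\begin{equation}\label{couple}
\|S_t(\delta_q-\delta_{q'})\|\le C(1+|q-q'|/\ep)\,t^{-1/2}.
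\end{equation}
This is a known coupling estimate \cite{ScW}; we include a proof. Since $J_{q_i}$ is not singular, $J_{q_i}*J_{q_i}\ge c\varphi$ for a smooth probability density $\varphi$ with finite Fisher information. Group the $X$ jumps made by time $t$ in pairs. In units of $\ep$, the displacement is then a mixture of laws of the form $\varphi^{*j}*(\text{a probability measure})$. Given $X$, the index $j$ is binomial with parameters $\lfloor X/2\rfloor$ and $c$, and so $\mathbb E(1+j)^{-1}\le C/t$. The logarithmic gradient of $\varphi^{*j}$ is a conditional expectation of the average of $j$ independent centered copies of $\nabla\log\varphi$. Hence $\|\nabla\varphi^{*j}\|_{L^1}\le Cj^{-1/2}$ for $j\ge1$, and (\ref{couple}) follows.

Next we compare $\cT_t$ with $S_t$. For $q'\in Q$ we have $(\cA-\mathcal L)\delta_{q'}=G^\di(q')\delta_{q'}+\beta_{q'}$. By (A4), the measure $\beta_{q'}$ has mass zero, is carried by the $\ep$-ball around $q'$, and has norm at most $C|q'-q_i|$. So (\ref{couple}) gives $\|S_t\beta_{q'}\|\le Ch\,\omega_i(q')t^{-1/2}$. Also $|G^\di|\le C\ep\omega_i$, and $\int\omega_i\,d\pi_s\le C\omega_i(q)$ for $s\le1/\ep$ by (\ref{mut}). Therefore
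\begin{equation}\label{compare}
\|\cT_t\delta_q-S_t\delta_q\|\le\int_0^t\|S_{t-s}(\cA-\mathcal L)\pi_s\|\,ds\le C\omega_i(q)\sqrt{\ep t}.
\end{equation}

Fix $A>1$ and $\tau_1\in(0,\tau/2)$. Let $h\le\tau_1$, and let $q,q'$ be within $(A+1)h$ of $q_i$ with $|q-q'|\le\tau_1h$. Use (\ref{couple}) and (\ref{compare}) at time $\tau_1/\ep$, followed by the contraction property. This gives
\[
\|\cT_{\tau/(2\ep)}(\delta_q-\delta_{q'})\|\le C_A\sqrt{\tau_1}.
\]
Take a finite continuous partition of unity on $\{|y|\le A\}$, independent of $\ep$, whose supports have diameter at most $\tau_1$. Using it around each $q_i$, we split $\nu_\ep$ into a remainder of norm at most $C/A^2$ and finitely many pieces. The pieces have bounded total norm and masses tending to zero, and each is carried by a set of diameter at most $\tau_1h$. Hence
\[
\limsup\|\cT_{\tau/(2\ep)}\nu_\ep\|\le C_A\sqrt{\tau_1}+C/A^2 .
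\]
Let $\tau_1\to0$ and then $A\to\infty$. Finally apply (a) with $\theta=0$ and $t=\tau/(2\ep)$.
\end{proof}

\begin{lemma}\label{duh}
Two solutions that are $R$-concentrated on $[t_0,t]$, where $\ep(t-t_0)\le1$, satisfy
\[
\|\nu(t)-\cT_{t-t_0}\nu(t_0)\|_1\le C\sqrt{\ep(t-t_0)}\,\max_{[t_0,t]}N .
\]
\end{lemma}

\begin{proof}
We have $\nu'=\cA\nu+\cA\nu_1+\nu_2$, where
\begin{align*}
B^\di\nu_1&=(B(I,\cdot)-B^\di)\nu+(B(I,\cdot)-B(\tilde I,\cdot))\tilde\mu,\\
\nu_2&=(G(I,\cdot)-G^\di)\nu+(G(I,\cdot)-G(\tilde I,\cdot))\tilde\mu-G^\di\nu_1 .
\end{align*}
By (\ref{Gc}), (\ref{diff}) and $|G^\di|\le C\rho\le Ch\omega^{1/2}$, we have $\|\nu_1\|_1\le ChN$ and $\|\nu_2\|_{1/2}\le C\ep N$. Lemma \ref{smooth}(a),(b) then give $\|\cT_s(\cA\nu_1+\nu_2)\|_1\le ChNs^{-1/2}$. Insert this in the variation of constants formula.
\end{proof}

\subsection{The Gaussian limit}

In the next two propositions $\ep\to0$ along a sequence. We consider solutions that are $R$-concentrated while the slow time $\tau=\ep t$ lies in closed intervals $\mathcal I_\ep$, whose endpoints converge to those of an interval $\mathcal I$. Convergence of blow-ups to $p_i(\cdot)$ means that $\mu^i(\tau_\ep/\ep)\to p_i(\tau)$ weakly whenever $\mathcal I_\ep\ni\tau_\ep\to\tau\in\R$.

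\begin{proposition}\label{gauss}
Along a subsequence, the blow-ups converge to measures $p_i(\tau)$, $\tau\in\mathcal I$. Suppose that $\mathcal I$ is unbounded below, or that it begins at $0$ and $p_i(0)=p_i^\di$ for all $i$. Then
\[
p_i(\tau)=\alpha_iN(m_i(\tau),\Sigma_i),\qquad\text{where $m$ is bounded and } m'=\sC m .
\]
Whenever $p_i\equiv p_i^\di$ for all $i$, we have $G(I,q_i)/\ep\to\lambda_i$ weakly$^*$ as functions of $\tau$.
\end{proposition}

\begin{proof}
Let $A_i=\frac12B^\di(q_i)V_i$. Let $f\in C_c^\infty(\R^d)$, regarded as a function of $y=(q-q_i)/h$. By (A4), and by (\ref{s2}) with $\tilde x=x^\di$, we have, uniformly for bounded $y$,
\begin{align*}
\ep^{-1}B(\gamma_\ep f-f)&=\tr(A_i\nabla^2f)+O(h),\\
\ep^{-1}G(I,q_i+hy)&=\ep^{-1}G(I,q_i)+(\sF m(\mu))_i\cdot y+\tfrac12y\cdot H_iy+O(h).
\end{align*}
So $\int f\,d\mu^i$ is Lipschitz in $\tau$, uniformly in $\ep$. Along a subsequence, the blow-ups converge and $G(I,q_i)/\ep$ converges weakly$^*$ to a bounded function $l_i(\tau)$. The limits $p_i$ have mass $\alpha_i$ by (\ref{mass}) and bounded second moments, and $m(\mu)$ converges to the vector $m(\tau)$ of their means. Drop the index $i$ and write $b=(\sF m)_i$. Then, in integrated form,
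\begin{equation}\label{lim}
\frac d{d\tau}\int f\,dp=\int\Big[\tr(A\nabla^2f)+\big(l+b\cdot y+\tfrac12y\cdot Hy\big)f\Big]dp .
\end{equation}
By truncation, (\ref{lim}) holds for all Schwartz functions. Take
\[
f_v(y)=\exp\big(-\tfrac12y\cdot\Sigma^{-1}y+v\cdot y\big),\qquad v\in\R^d .
\]
By (\ref{Sigma}), $2A=-\Sigma H\Sigma$, and so
\begin{equation}\label{fv}
\tr(A\nabla^2f_v)+\tfrac12(y\cdot Hy)f_v=\big(v\cdot Av-\lambda+(H\Sigma v)\cdot y\big)f_v .
\end{equation}
Thus $L(\tau,v)=\log\int f_v\,dp(\tau)$, which is smooth in $v$, solves the transport equation
\begin{equation}\label{transport}
\partial_\tau L=v\cdot Av+l-\lambda+(H\Sigma v+b)\cdot\nabla_vL .
\end{equation}
Differentiate twice in $v$. Along the characteristics $v'=-(H\Sigma v+b)$, the matrix $K=\nabla_v^2L-\Sigma/2$ satisfies
\begin{equation}\label{K}
K'=\Sigma HK+KH\Sigma,\qquad\text{so that}\quad |K(\tau)|\le C\exp(-2\sigma(\tau-\tau_1))|K(\tau_1)|\quad(\tau\ge\tau_1).
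\end{equation}
The characteristics are bounded backward in time, since $-H\Sigma$ has positive eigenvalues and $b$ is bounded. For bounded $v$, the moment bound keeps $\int f_v\,dp$ away from zero, and so $K$ is bounded. If $\mathcal I$ is unbounded below, letting $\tau_1\to-\infty$ gives $K\equiv0$. In the other case $K(0,\cdot)=0$, and again $K\equiv0$.

By uniqueness of the Laplace transform, $f_0p$ is Gaussian with covariance $\Sigma/2$. Hence $p=\alpha N(m_i,\Sigma)$ and $\nabla_vL=(\Sigma v+m_i)/2$. The gradient of (\ref{transport}) at $v=0$ now reads $m_i'=\Sigma(Hm_i+b)$, which is $m'=\sC m$. If all $p_i\equiv p_i^\di$, then $b=0$, and (\ref{transport}) at $v=0$ gives $l=\lambda$.
\end{proof}

\begin{proposition}\label{lin}
Consider two sequences of solutions as above, whose blow-ups converge to $p_i\equiv p_i^\di$. Suppose that
\[
N(\tau/\ep)\le N_\ep\exp(\kappa\tau)\quad\text{on }\mathcal I_\ep,\qquad\text{where }N_\ep>0\text{ and }\kappa>-2\sigma .
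\]
Then, along a subsequence, the blow-ups of $\nu/N_\ep$ converge to signed measures $\fp_i(\tau)$. Suppose further that either
\begin{itemize}
\item[(i)] $\mathcal I$ is unbounded below, or
\item[(ii)] $\mathcal I_\ep=[0,\infty)$ and $\fp_i(0)=(\eta_i\cdot\Sigma_i^{-1}y)\,p_i^\di$ for some $\eta\in\R^{kd}$.
\end{itemize}
Then $\fp_i(\tau)=(\fm_i(\tau)\cdot\Sigma_i^{-1}y)\,p_i^\di$, where $\fm'=\sC\fm$ and $|\fm(\tau)|\le C\exp(\kappa\tau)$.

If $\fm\equiv0$, and in case (ii) also $N(0)/N_\ep\to0$, then $N(\tau_\ep/\ep)/N_\ep\to0$ for every bounded sequence $\tau_\ep\in\mathcal I_\ep$.
\end{proposition}

\begin{proof}
By (\ref{diff}), for bounded $y$ and $\tau$,
\[
\frac{G(I,q_i+hy)-G(\tilde I,q_i+hy)}{\ep N_\ep}=\frac{G(I,q_i)-G(\tilde I,q_i)}{\ep N_\ep}+\big(\sF m(\nu/N_\ep)\big)_i\cdot y+O(h),
\]
and the first term on the right is bounded. Also $(B(I,\cdot)-B(\tilde I,\cdot))/N_\ep=O(h)$. Subtract the equations (\ref{weak}), divide by $\ep N_\ep$, and pass to the limit as in Proposition \ref{gauss}. The limits $\fp_i$ have mass zero by (\ref{diff}), and $\int(1+|y|^2)\,d|\fp_i|\le C\exp(\kappa\tau)$. Put $\fm_i=\alpha_i^{-1}\int y\,d\fp_i$ and $\mathfrak b=(\sF\fm)_i$, and drop the index $i$. For a locally bounded function $\mathfrak l(\tau)$,
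\[
\frac d{d\tau}\int f\,d\fp=\int\Big[\tr(A\nabla^2f)+\big(\lambda+\tfrac12y\cdot Hy\big)f\Big]d\fp+\int(\mathfrak l+\mathfrak b\cdot y)f\,dp^\di .
\]
The integral $\int f_v\,dp^\di$ is a constant multiple of $\exp(v\cdot\Sigma v/4)$. By (\ref{fv}), the quotient $\mathfrak L=\int f_v\,d\fp\big/\int f_v\,dp^\di$ therefore solves
\begin{equation}\label{transport2}
\partial_\tau\mathfrak L=\mathfrak l+\tfrac12\mathfrak b\cdot\Sigma v+(H\Sigma v)\cdot\nabla_v\mathfrak L .
\end{equation}
Its Hessian in $v$ obeys (\ref{K}) along $v'=-H\Sigma v$, and is $O(\exp(\kappa\tau))$ for bounded $v$. In case (i) the Hessian vanishes because $\kappa+2\sigma>0$. In case (ii) it vanishes at $\tau=0$, and hence always.

So $\mathfrak L$ is affine in $v$. By uniqueness of the Laplace transform, $\fp$ is an affine function of $y$ times $p^\di$. Since $\fp$ has mass zero, $\fp=(\fm_i\cdot\Sigma^{-1}y)p^\di$ and $\mathfrak L=\fm_i\cdot v/2$. The gradient of (\ref{transport2}) gives $\fm'=\sC\fm$.

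Now let $\fm\equiv0$, so that $\fp_i\equiv0$, and fix $\tau_1\in(0,1)$. Lemma \ref{duh} with $t_0=(\tau_\ep-\tau_1)/\ep$, together with Lemma \ref{smooth}(c), gives
\[
\limsup\|\nu(\tau_\ep/\ep)\|_1/N_\ep\le C\sqrt{\tau_1}.
\]
If $\tau_\ep<\tau_1$ in case (ii), we take $t_0=0$ instead and use Lemma \ref{smooth}(a) with $\theta=1$. As $\tau_1$ is arbitrary, $\|\nu\|_1/N_\ep\to0$ uniformly for bounded $\tau$. The other part of $N$ is handled by Lemma \ref{fast}, with $t_0=(\tau_\ep-1)/\ep$, or with $t_0=0$ if $\tau_\ep<1$ in case (ii).
\end{proof}

\begin{proposition}\label{contract}
Let $\sC$ be stable and $0<\kappa<\kappa_0$. For small $\ep$, any two solutions that are $R$-concentrated on $[0,\infty)$ satisfy $N(t)\le C\exp(-\kappa\ep t)$.
\end{proposition}

\begin{proof}
We claim that there is $\tau_0$ such that, for small $\ep$ and $t\ge\tau_0/\ep$,
\begin{equation}\label{half}
N(t)\le\tfrac12\max_{t-\tau_0/\ep\le s\le t}\exp(-\kappa\ep(t-s))N(s).
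\end{equation}
If not, then after shifting time we find $\ep\to0$ and pairs of solutions with $\mathcal I=(-\infty,0]$, $N(0)>0$ and $N(\tau/\ep)\le2N(0)\exp(-\kappa\tau)$. Since $\sC$ is stable, $m'=\sC m$ has no nonzero solution that is bounded on $\mathcal I$. So Proposition \ref{gauss} gives $p_i\equiv p_i^\di$ for both sequences. Apply Proposition \ref{lin} with $N_\ep=2N(0)$ and exponent $-\kappa$. Since $\kappa<\kappa_0$, the bound $|\fm|\le C\exp(\kappa|\tau|)$ forces $\fm\equiv0$. Hence $N(0)/N_\ep\to0$, which is absurd.

By (\ref{half}), $\exp(\kappa\ep t)N(t)$ never exceeds its maximum over $[0,\tau_0/\ep]$, which is at most $C$.
\end{proof}

\section{Local dynamics}\label{sec:loc}

\begin{theorem}\label{local}
Assume (A1)--(A4), and let $\sC$ be invertible. There is a weak$^*$ neighborhood $\mathcal N$ of $x^\di$, independent of $\ep$, such that the following hold for all small $\ep>0$.
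\begin{itemize}
\item[(a)] If $\sC$ is stable, then $\mathcal N$ contains exactly one equilibrium $x_\ep=(z_\ep,\mu_\ep)$ of (\ref{M}), and it is asymptotically stable. As $\ep\to0$, the blow-ups of $\mu_\ep$ converge weakly to $\alpha_iN(0,\Sigma_i)$, and its environment $I_\ep$ satisfies $G(I_\ep,q_i)=\ep\lambda_i+o(\ep)$.
\item[(b)] If $\sC$ has an eigenvalue with positive real part, then every equilibrium in $\mathcal N$ is unstable.
\end{itemize}
\end{theorem}

The proof needs two lemmas. The first one supplies $\mathcal N$.

\begin{lemma}\label{equil}
Let $\sC$ be invertible. There are $\cD_0,R>0$ such that, for small $\ep$, every equilibrium in $\mathcal N=\{\cD<\cD_0\}$ is $R$-concentrated. The blow-ups of any sequence of such equilibria converge to $p_i^\di$ as $\ep\to0$.
\end{lemma}

\begin{proof}
If $\cD_0$ is small, $G(I,\cdot)$ is $C^2$-close to $G^\di$. It then has critical points $\xi_i=q_i+O(\Delta)$ such that, for fixed $L$ and $c$,
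\[
-L|q-\xi_i|^2\le G(I,q)-G(I,\xi_i)\le-c|q-\xi_i|^2\qquad\text{on }Q\cap\supp\zeta_i .
\]
Take $\chi_{\xi_i}$ from Lemma \ref{chi} for this $L$. By (\ref{mass}), we may shrink $\cD_0$ so that $\int\chi_{\xi_i}d\mu>0$ and $a_i:=a_i(\mu)\ge\alpha_i/2$. Testing the equilibrium with $\chi_{\xi_i}$ gives $G(I,\xi_i)\le C\ep$. Testing it with $\zeta_i$ gives $\int\zeta_iG\,d\mu=O(\ep)$. Together these imply
\[
|G(I,\xi_i)|+\int\zeta_i|q-\xi_i|^2d\mu\le C\ep .
\]
So $\hat I=(z,\sum a_ie(\xi_i))$ is within $Ch$ of $I$, and $(z,a,\xi)$ solves the system
\begin{equation}\label{sing}
\Phi(\hat I)=0,\qquad G(\hat I,\xi_i)=0,\qquad\nabla G(\hat I,\xi_i)=0\qquad(1\le i\le k)
\end{equation}
up to $O(h)$. The Jacobian of (\ref{sing}) at $(z^\di,\alpha,\mathbf q)$ is invertible: it has the invertible block $\Gamma\sT$, with Schur complement $\sH+\sF$. For small $\cD_0$ it follows that $(z,a,\xi)=(z^\di,\alpha,\mathbf q)+O(h)$. Thus $\Delta\le Ch$ and $\|\mu\|_1\le C$, and Lemma \ref{relax} gives $|u|\le C\ep$.

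In Proposition \ref{gauss}, the limit of a sequence of equilibria is constant in time. So $m\in\ker\sC=\{0\}$.
\end{proof}

\begin{lemma}\label{trap}
Let $\sC$ be stable. For each $R$ there is $R'$ with the following property. Let $\ep\to0$ along a sequence, and take $R$-concentrated initial states whose blow-ups converge to $p_i^\di$. Then all but finitely many of the solutions are $R'$-concentrated on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $R^\di=\sum\alpha_i(1+\tr\Sigma_i)$ and $R_1=1+\max\{R,R^\di\}$. By Lemma \ref{relax}, a solution exists and is $R'$-concentrated up to the first time $t_\ep$ at which $\|\mu\|_1=R_1$. Suppose that $t_\ep<\infty$ along a subsequence.

Apply Proposition \ref{gauss}, directly if $\ep t_\ep$ is bounded, and after shifting $t_\ep$ to $0$ if $\ep t_\ep\to\infty$. In both cases $m\equiv0$, so the blow-ups of $\mu(t_\ep)$ converge to $p_i^\di$. At $t_\ep$ the derivative of $\|\mu\|_1$ is nonnegative, so (\ref{moment}) gives $\|\mu(t_\ep)\|_2\le C$. By uniform integrability, $\|\mu(t_\ep)\|_1\to R^\di<R_1$, a contradiction.
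\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
(a) Start from $z^\di$ and $\sum\alpha_iN(q_i,\ep\Sigma_i)$, with each normal law conditioned on the ball of radius $r$ around $q_i$. By symmetry, $\Delta=O(\ep)$. So Lemma \ref{trap} shows that the solution stays concentrated. Proposition \ref{contract}, applied to this solution and its time translates, shows that it is Cauchy as $t\to\infty$. Its limit $x_\ep$ is a concentrated equilibrium, and so lies in $\mathcal N$. Uniqueness follows from Lemma \ref{equil} and Proposition \ref{contract}. The asymptotic formulas follow from Lemma \ref{equil} and Proposition \ref{gauss}.

Since $\omega\le C/\ep$, states within distance $\ep^2$ of $x_\ep$ are concentrated, and their blow-ups converge to $p_i^\di$. By Lemma \ref{trap}, for small $\ep$ all solutions starting in this ball stay $R'$-concentrated. By Proposition \ref{contract}, they converge to $x_\ep$ uniformly. Together with continuous dependence on initial data, this gives asymptotic stability.

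(b) Suppose that there are stable equilibria $\tilde x\in\mathcal N$ for a sequence $\ep\to0$. By Lemma \ref{equil} and (\ref{moment}), their blow-ups converge to $p_i^\di$ and $\|\tilde\mu\|_2\le C$. Choose $\kappa>0$ and $\eta\in\R^{kd}$ such that no eigenvalue of $\sC$ has real part $\kappa$, and $\exp(-\kappa\tau)\exp(\tau\sC)\eta$ is unbounded on $[0,\infty)$.

Put $\psi_i(q)=\eta_i\cdot\Sigma_i^{-1}(q-q_i)/h$. For $0<\vartheta\le\ep$, consider the initial state
\[
z(0)=\tilde z+\vartheta c_0,\qquad \mu(0)=\Big(1+\vartheta\sum\zeta_i(\psi_i+c_i)\Big)\tilde\mu .
\]
We determine $(c_0,\dots,c_k)$ by the linear equation $Du(\tilde I)(I(0)-\tilde I)=0$. After division by $\vartheta$, its matrix is $\sM+O(h)$. Its right side is $o(1)$, because $m(\tilde\mu)\to0$. So all $c_i\to0$, the measure $\mu(0)$ is nonnegative, and $|u(0)-\tilde u|\le C\vartheta^2$. The blow-ups of $\nu(0)/\vartheta$ converge to $(\eta_i\cdot\Sigma_i^{-1}y)p_i^\di$, and $c\vartheta\le N(0)\le C\vartheta$.

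By stability, we can choose $\vartheta=\vartheta_\ep$ so small that the solution stays within distance $\ep^2$ of $\tilde x$ forever. It is then concentrated, and its blow-ups converge to $p_i^\di$ uniformly in time. The function $\exp(-\kappa\ep t)N(t)$ attains its maximum $N_\ep$ over $[0,\infty)$ at some $t_\ep$. Passing to a subsequence, we have two cases.

If $\ep t_\ep\to\infty$, shift $t_\ep$ to $0$ and normalize by $N(t_\ep)$. Proposition \ref{lin}(i) gives a solution of $\fm'=\sC\fm$ with $|\fm|\le C\exp(\kappa\tau)$ on all of $\R$. By the choice of $\kappa$, $\fm\equiv0$. Hence $N(t_\ep)/N(t_\ep)\to0$, which is absurd.

If $\ep t_\ep$ is bounded, we may assume that $\vartheta_\ep/N_\ep\to\vartheta_0<\infty$. Proposition \ref{lin}(ii) gives $\fm=\vartheta_0\exp(\tau\sC)\eta$ and $|\fm|\le C\exp(\kappa\tau)$. By the choice of $\eta$, $\vartheta_0=0$. Thus $\fm\equiv0$ and $N(0)/N_\ep\to0$, so $N(t_\ep)/N_\ep\to0$. This contradicts $N(t_\ep)\ge N_\ep$.
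\end{proof}

\begin{example}\rm
Let $Q$ be the unit disk in $\R^2$, let $B$ be constant, and let
\[
G=1-\mu(Q)-\tfrac12|q|^2+q\cdot(\mathrm{Id}+\mathsf K)\int q'\,\mu(dq'),\qquad \mathsf K=\begin{pmatrix}1&-2\\2&-2\end{pmatrix}.
\]
Then $\mu^\di=\delta_0$ satisfies (A2) and (A3), with $\sH=-\mathrm{Id}$ and $\sH+\sF=\mathsf K$. If $V_1=\diag(v_1,v_2)$, then $\det\sC>0$ and $\tr\sC=\sqrt B(\sqrt{v_1}-2\sqrt{v_2})$. So there is a stable equilibrium near $\delta_0$ if $v_1<4v_2$, and none if $v_1>4v_2$, however small $\ep$ is. On a finite strategy set containing $0$, in contrast, $\delta_0$ is linearly stable, and it continues to a stable equilibrium under any sufficiently small mutation.
\end{example}

\section{Global dynamics}\label{sec:glob}

We add an assumption whose main part concerns only the model without mutation.
\begin{itemize}
\item[{\bf(A5)}] There is a set $\cK$ of states that contains a weak$^*$ neighborhood of $x^\di$ and is forward invariant under (\ref{M}) for small $\ep$. On $\cK$, the mass $\mu(Q)$ is bounded and $I$ ranges in a compact convex set $\mathcal E\subset\mathcal O$. There are weights $w_i>0$, a constant $c_1>0$ and a $C^1$ function $U$ near $\mathcal E$ such that, on $\cK$,
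\begin{equation}\label{Lyap}
\dot U(x):=DU(I)\Big(\Phi(I),\int e\,G(I,\cdot)\,d\mu\Big)\le\sum_iw_iG(I,q_i)-c_1\cD(x).
\end{equation}
\end{itemize}
Inequality (\ref{Lyap}) says that, without mutation, $U(I)-\sum w_i\log\mu(\{q_i\})$ is a strict Lyapunov function.

\begin{theorem}\label{global}
Assume (A1)--(A5). Then $\sC$ is stable. Let $0<\kappa<\kappa_0$. There are $\ep_0,C>0$ such that the following holds for $0<\ep<\ep_0$, with $x_\ep$ as in Theorem \ref{local}(a). For every solution that enters $\cK$ and has $q_1,\dots,q_k\in\supp\mu(0)$, there is a time $t_0$ such that
\[
|z(t)-z_\ep|+\|\mu(t)-\mu_\ep\|\le C\exp(-\kappa\ep(t-t_0)),\qquad t\ge t_0 .
\]
If $\gamma_\ep$ is irreducible, the condition on the support can be replaced by $\mu(0)\ne0$.
\end{theorem}

The threshold $\ep_0$ does not depend on the initial state. Note also that $\log\mu(\{q_i\})$ is useless once there is mutation, since the atoms are destroyed.

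\begin{proof}
\emph{Step 1: $\sC$ is stable.} For small $\eta$, the resident equilibrium with strategies $\xi=\mathbf q+\eta$ lies in $\cK$, and $\dot U=0$ there. So $\sum w_iG(I(\xi),q_i)\ge0$. Expand $G(I(\xi),\cdot)$ around $\xi_i$, where it vanishes:
\[
G(I(\xi),q_i)=-\eta_i\cdot((\sH+\sF)\eta)_i+\tfrac12\eta_i\cdot H_i\eta_i+o(|\eta|^2).
\]
It follows that
\[
\sum w_i\,\eta_i\cdot((\sH+\sF)\eta)_i\le\tfrac12\sum w_i\,\eta_i\cdot H_i\eta_i<0\qquad(\eta\ne0).
\]
Hence $\sum w_i\,\eta_i\cdot\Sigma_i^{-1}\eta_i$ is a strict Lyapunov function for $\eta'=\sC\eta$.

\emph{Step 2: persistence near each $q_i$.} We may assume that the solution starts in $\cK$ with all $q_i$ in its support. Let $\theta=c_1/(2\sum w_i)$. By (\ref{G}), there is $L$ such that
\[
G(I,q)\ge G(I,q_i)-\theta\Delta^2-L|q-q_i|^2 .
\]
Take $\chi_{q_i}$ from Lemma \ref{chi} for this $L$, and put $\ell_i=\int\chi_{q_i}d\mu$. Then $0<\ell_i\le C$ and
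\begin{equation}\label{ell}
\ell_i'\ge\big(G(I,q_i)-\theta\Delta^2-C\ep\big)\ell_i .
\end{equation}
By (\ref{mut}), $\frac d{dt}U(I)=\dot U+O(\ep)$. So the function $\mathcal V=U(I)-\sum w_i\log\ell_i$, which is bounded below, satisfies
\begin{equation}\label{V}
\mathcal V'\le C_1\ep-\tfrac12c_1\cD .
\end{equation}
Suppose that $\frac12c_1\cD\le2C_1\ep$ at some time. By (\ref{mass}) and Chebyshev's inequality, a mass of at least $\alpha_i/2$ then lies within distance $Ch$ of $q_i$. Since $\chi_{q_i}\ge c$ there, we get $\ell_i\ge c$, and so $\mathcal V\le\mathcal V_0$ for a constant $\mathcal V_0$ independent of $\ep$ and of the solution.

Consequently, $\mathcal V'\le-C_1\ep$ whenever $\mathcal V>\mathcal V_0$. So there is $t_1$ such that $\mathcal V\le\mathcal V_0$ on $[t_1,\infty)$. With (\ref{V}), this gives
\begin{equation}\label{avg}
c\le\ell_i(t)\le C,\qquad \int_s^t\cD\le C+C\ep(t-s)\qquad(t\ge s\ge t_1).
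\end{equation}

\emph{Step 3: concentration.} Let $W=\sum_i\ell_i^{-1}\int\zeta_i\omega\,d\mu$. For $t\ge t_1$, $W$ is comparable to $\|\mu\|_1$. By (\ref{G}),
\[
G(I,q)-G(I,q_i)\le-c\rho^2+C\Delta^2\qquad\text{on }Q\cap\supp\zeta_i .
\]
When we differentiate $W$, the terms $G(I,q_i)$ cancel against those in (\ref{ell}). Using (\ref{mut}), we obtain
\[
W'\le C(\Delta^2+\ep)W-c\int\rho^2\omega\,d\mu .
\]
For every $A>0$ we have $\rho^2\omega\ge A\ep\omega-A(1+A)\ep$. Hence
\[
W'\le(C\Delta^2+C\ep-cA\ep)W+C_A\ep .
\]
By (\ref{avg}), we can fix $A$ so large that the integral of the bracket over $[s,t]$ is at most $C-\ep(t-s)$. Gronwall's inequality then gives $W(t)\le C\exp(-\ep(t-t_1))W(t_1)+C$. Thus $\|\mu(t)\|_1\le C$ for all large $t$.

\emph{Step 4: convergence.} By (\ref{avg}), there are arbitrarily late times at which $\cD\le C\ep$, and so $\Delta\le Ch$. By Lemma \ref{relax}, the solution is $R$-concentrated from some time $t_0$ on, with $R$ independent of $\ep$ and of the solution. Now apply Proposition \ref{contract} to this solution and $x_\ep$.
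\end{proof}

\section{Density dependence, competition and epidemics}\label{sec:app}

In this section all coefficients are of class $C^3$, the birth rate is positive, and $\gamma_\ep$ is irreducible and satisfies (A4). We say that \emph{global convergence holds} if, for all small $\ep$, there is exactly one equilibrium with $\mu\ne0$, it is asymptotically stable, and it attracts every solution with $\mu(0)\ne0$ as in Theorem \ref{global}. In each case it suffices to verify (A2), (A3) and (A5), and to check that all solutions enter $\cK$.

\subsection{Dependence on the total population}

This is the model of \cite{ACT}: $I=s=\mu(Q)$, with $B$ nonincreasing and $D$ nondecreasing in $s$. The hypothesis below says that $q^\di$ alone has the largest carrying capacity $K$, and that this optimum is nondegenerate. We do not need the assumption, made in the pure selection theorem of \cite{ACT}, that $q^\di$ is superior at all relevant population sizes.

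\begin{corollary}\label{dens}
Let $K>0$ and let $q^\di$ be an interior point of $Q$. Suppose that $G(K,q^\di)=0$, that $G(K,q)<0$ for $q\ne q^\di$, that $\partial_sG(K,q^\di)<0$, and that $\nabla^2G(K,q^\di)$ is negative definite. Then global convergence holds, $\mu_\ep\to K\delta_{q^\di}$ weakly$^*$, and
\[
\mu_\ep(Q)=K-\ep\,\lambda_1/|\partial_sG(K,q^\di)|+o(\ep).
\]
\end{corollary}

\begin{proof}
(A2) and (A3) are immediate. The function $b(s)=G(s,q^\di)/(K-s)$ extends to a continuous positive function on $[0,K+1]$. By (\ref{G}) and Young's inequality, there is $\Lambda\ge1$ such that, on this interval,
\[
G(s,q)\le-c\rho^2+b(s)(K-s)\big(1+\Lambda(K-s)\big).
\]
Let $\cK=\{s\le K+1/(2\Lambda)\}$. Since $G(s,\cdot)<0$ for $s>K$, this set is forward invariant and every solution enters it. Choose $U$ with $U'(s)=1/(1+\Lambda(K-s))$, and $w_1=K$. Then
\[
\dot U-KG(s,q^\di)\le-c\int\rho^2d\mu-b(s)(K-s)^2,
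\]
which is (\ref{Lyap}). The expansion of $\mu_\ep(Q)$ follows from Theorem \ref{local}(a).
\end{proof}

\subsection{Monotone competition}

Let $\mathcal H$ be a real Hilbert space and $\varphi:\R^d\to\mathcal H$. Consider
\begin{equation}\label{mono}
G=G_0(q)-\langle\varphi(q),\Psi(E)\rangle,\qquad E=\int\varphi\,d\mu .
\end{equation}
The birth rate may depend on $q$, $\mu(Q)$ and $E$. We assume that, for measures of bounded mass,
\[
\langle\Psi(E)-\Psi(\tilde E),E-\tilde E\rangle\ge c|E-\tilde E|^2 ,
\]
and that there is $M$ such that $G<0$ on $Q$ whenever $\mu(Q)\ge M$. There are two standard examples.
\begin{itemize}
\item Let $b$ be a smooth positive semidefinite kernel that is positive on $Q\times Q$. Taking for $\mathcal H$ its reproducing kernel space, $\varphi(q)=b(\cdot,q)$ and $\Psi=\mathrm{Id}$ gives (\ref{LV}).
\item Taking $\mathcal H=\R^l$, $\varphi_j>0$, $G_0<0$ and $\Psi_j(E)=-S_j/(1+E_j)$ with $S_j>0$ gives competition for $l$ resources, as in \cite{DJMP}.
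\end{itemize}

\begin{corollary}\label{comp}
\begin{itemize}
\item[(a)] Suppose that (\ref{mono}) has a coalition $\mu^\di$ that satisfies (A2), and that $\varphi(q_1),\dots,\varphi(q_k)$ are linearly independent. Then global convergence holds.
\item[(b)] For (\ref{LV}) with $b$ as above, the hypotheses of (a) hold for an open and dense set of those $G_0$ that satisfy $\max_QG_0>0$ and $G_0<0$ on $\partial Q$. The topology is that of $C^3$ on a closed ball containing $Q$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Take $e=(1,\varphi)$ and $\cK=\{\mu(Q)\le M+1\}$. This set is forward invariant, and every solution enters it. The Jacobian in (A3) is $-\diag(\alpha)$ times the matrix $(\langle\varphi(q_i),D\Psi(E^\di)\varphi(q_j)\rangle)$, whose symmetric part is positive definite. So the Jacobian is stable. With $U=\mu(Q)$ and $w_i=\alpha_i$,
\[
\dot U-\sum\alpha_iG(I,q_i)=\int G^\di d\mu-\langle\Psi(E)-\Psi(E^\di),E-E^\di\rangle\le-c\int\rho^2d\mu-c|E-E^\di|^2 .
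\]
Linear independence gives $|\mu(Q)-\mu^\di(Q)|\le C(|E-E^\di|+\int\rho\,d\mu)$, and (\ref{Lyap}) follows.

(b) For openness, note that $\sC$ is invertible by Theorem \ref{global}. So the Jacobian of (\ref{sing}) is invertible, and the coalition persists under small changes of $G_0$, together with (A2) and linear independence.

For density, maximize $\int G_0\,d\mu-\frac12|E|^2$ over $\cM_+$. A maximizer $\mu$ exists, because this functional is weak$^*$ continuous and $|E|^2\ge c\mu(Q)^2$. At the maximizer, $G\le0$ on $Q$ and $G=0$ on $\supp\mu$. Hence $\mu\ne0$, and its support avoids $\partial Q$. Approximate $E$ by some $E'=\sum\alpha_i\varphi(q_i)\ne0$ with $q_i\in\supp\mu$. By Carath\'eodory's theorem for cones, we may assume that the $\alpha_i$ are positive and the $\varphi(q_i)$ independent. Let $\psi\ge0$ be small in $C^3$ and vanish exactly at the $q_i$, with positive definite Hessians there. Then $G_0+\langle\varphi,E'-E\rangle-\psi$ is close to $G_0$, and for this growth rate $\sum\alpha_i\delta_{q_i}$ satisfies (A2).
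\end{proof}

The fact that coexistence of a continuum of strategies is not robust is due to Gyllenberg and Mesz\'ena \cite{GM}. Part (b) records the version needed here.

\subsection{An epidemic model with a continuum of strains}

Let $S>0$ be the number of susceptible hosts, and let $\mu$ be the distribution of infected hosts over strains. With mutation at transmission,
\begin{equation}\label{SI}
S'=\Lambda-\theta S-S\int\beta\,d\mu,\qquad \mu'(A)=S\int_Q\beta(q)\gamma_\ep(q)(A)\,\mu(dq)-\int_AD\,d\mu .
\end{equation}
Here $\Lambda,\theta>0$ are constants, and $\beta,D$ are positive functions of the strain.

\begin{corollary}\label{epi}
Suppose that the basic reproduction number $\Lambda\beta/(\theta D)$ has a unique maximum point $q^\di$ on $Q$, that this point is interior and nondegenerate, and that the maximum exceeds $1$. Then global convergence holds for (\ref{SI}), and $\mu_\ep$ concentrates at $q^\di$ as $\ep\to0$.
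\end{corollary}

\begin{proof}
Take $z=S$ and $e=(1,\beta)$, and write $f=\int\beta\,d\mu$. Put
\[
S^\di=D(q^\di)/\beta(q^\di),\qquad f^\di=\Lambda/S^\di-\theta>0,\qquad\alpha_1=f^\di/\beta(q^\di).
\]
Then (A2) holds. The Jacobian in (A3) has negative trace and positive determinant. For large $M$ and then small $S_0>0$, the set $\cK=\{S\ge S_0,\ S+\mu(Q)\le M\}$ is a forward invariant neighborhood of $x^\di$, and every solution enters it.

For $U_0=S-S^\di\log S+\mu(Q)$, a direct computation gives
\[
\dot U_0-\alpha_1G(I,q^\di)=-(\theta+f^\di)\frac{(S-S^\di)^2}S+\int G^\di d\mu .
\]
Let $U_1=(S-S^\di)(f-f^\di)$. We have $S'=-(\theta+f^\di)(S-S^\di)-S(f-f^\di)$ and $|\int\beta G\,d\mu|\le C(|S-S^\di|+\int\rho^2d\mu)$. Hence, on $\cK$,
\[
\dot U_1\le-\tfrac12S_0(f-f^\di)^2+C(S-S^\di)^2+C\int\rho^2d\mu .
\]
Finally, $|\mu(Q)-\alpha_1|\le C(|f-f^\di|+\int\rho\,d\mu)$. So $U_0$ plus a small positive multiple of $U_1$ satisfies (\ref{Lyap}) with $w_1=\alpha_1$.
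\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have determined what small mutation steps do to a nondegenerate evolutionarily stable coalition on a continuum of strategies. Each atom is replaced by an approximately Gaussian peak of width $\sqrt\ep$. The masses of the peaks adjust on the ecological time scale, and their positions follow the matrix $\sC$ on the time scale $1/\ep$. This linear picture decides the local stability of the full equation. When there is a Lyapunov function of Volterra type, every population with access to the coalition eventually enters this regime. In particular, the separation of the fittest strategies assumed in \cite{ACT} is not needed for an interior nondegenerate optimum.

Some cases are not covered. Optima on the boundary of $Q$ and degenerate optima lead to other scalings. Several fittest strategies in a one-dimensional environment violate (A3); the oscillations in \cite{LX}, obtained with diffusion and with coefficients that depend on its rate, indicate that such ties need additional hypotheses. We have also not treated the critical case in which $\sC$ is singular or its rightmost eigenvalues lie on the imaginary axis. When a complex pair crosses that axis, one expects evolutionary cycles, whose construction would require the next order of the expansion.

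\end{document}
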